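\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathfrak{o}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Irrp}{\mathrm{Irr}^{\mathrm{pr}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mat}[4]{\left[\begin{matrix}#1&#2\\#3&#4\end{matrix}\right]}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Representation growth of $\SL_2(\cO)$: a short proof]{Representation growth of $\SL_2$ over compact\\ discrete valuation rings: a short proof}
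\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representation growth, special linear groups, Whittaker characters, group algebras}
\subjclass[2020]{20C15, 20G25, 20F69}

\begin{document}

\begin{abstract}
Hassain and Singla proved that the representation zeta function of $\SL_2(\cO)$ has abscissa of convergence $1$ for every compact discrete valuation ring $\cO$ of residual characteristic two. We give a short, self-contained proof, valid in all characteristics. It constructs no representations: dimensions are bounded from below by counting characters of the unipotent subgroup. We also compute the sum of the character degrees of each congruence quotient of $\SL_2(\cO)$. This reproves, in a larger range, their theorem that the group algebras of these quotients depend on the characteristic of $\cO$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

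Let $\cO$ be a compact discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$, and put $\cO_r=\cO/\pi^r\cO$. We write $\ee$ for the valuation of $2$. Thus $\ee=0$ if $q$ is odd, $\ee=\infty$ if $\Char(\cO)=2$, and $\ee$ is the ramification index of $\cO$ otherwise. For a profinite group $G$, let $\Irr(G)$ be the set of isomorphism classes of continuous irreducible complex representations. The growth of the number of representations of dimension at most $N$ is measured by the {\it representation zeta function}
\[
\zeta_G(s)=\sum_{\rho\in\Irr(G)}\dim(\rho)^{-s}
\]
and by its {\it abscissa of convergence} $\alpha(G)$, the infimum of the real $s$ for which the sum is finite. Our aim is a short proof of the following result.

\begin{thm}
\label{thm:abscissa}
For every compact discrete valuation ring $\cO$, we have $\alpha(\SL_2(\cO))=1$.
\end{thm}

This is due to Jaikin-Zapirain~\cite{JZ} for odd $q$, and to Avni--Klopsch--Onn--Voll~\cite{AKOV} for $\Char(\cO)=0$. The lower bound is a case of a result of Larsen--Lubotzky~\cite[Proposition~6.6]{LL}. The difficulty lies in the upper bound for $\Char(\cO)=2$. There H\"as\"a--Stasinski~\cite{HaSt} obtained the bound $5/2$, and Hassain--Singla~\cite[Theorem~1.1]{HS} settled the problem.

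The proof in \cite{HS}, which is the only one we know of, determines the stabilizers of the characters of an abelian congruence subgroup. It then finds necessary and sufficient conditions for these characters to extend to certain subgroups of their stabilizers (Sections~5, 8 and~9 there). Finally it combines these conditions with orbit counts and centralizer orders taken from \cite{HaSt}.

We need none of these steps. The dimension of a representation is at least the number of distinct characters of the upper unipotent subgroup that occur in it, and one identity between $2\times2$ matrices produces enough such characters. The regular representation then leaves room for only a few representations of small dimension. The complete proof is in Sections~\ref{sec:framework}--\ref{sec:growth}.

The same characters give a short proof of the second main result of \cite{HS}.

\begin{thm}
\label{thm:group-algebras}
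Let $q$ be even, let $\Char(\cO)=0$, and let $\cO'=\mathbb F_q[[t]]$. Then $\mathbb C[\SL_2(\cO_r)]\not\cong\mathbb C[\SL_2(\cO'_r)]$ for every $r>2\ee$.
\end{thm}

For even $r$ this is \cite[Theorem~1.2]{HS}, and Hassain~\cite{Has} extended it to all $r\geq2\ee+2$. Both proofs rest on constructions of representations. Ronen~\cite{Ron} checked the case $\cO_r=\mathbb Z/8\mathbb Z$ by computer. We separate the two algebras by the sum of the character degrees, for which Theorem~\ref{thm:degree-sum} gives a closed formula.

Several of our ingredients have earlier sources. Moving a character of the unipotent subgroup by the diagonal torus is the classical way to bound the degrees of $\SL_2(\mathbb F_p)$; see Bardestani--Mallahi-Karai~\cite{BMK} for the rings $\mathbb Z/p^r\mathbb Z$. Our invariant $d$ is a variant of the odd depth of H\"as\"a--Stasinski, which equals $\lfloor d/2\rfloor$. The three-term expression in \eqref{eq:eigenvector} is the counterpart of the function $f(\lambda,x,y)$ of \cite[Section~5]{HS}, where the observation that only a few valuations are exceptional already appears. Section~\ref{sec:group-algebra} combines Gelfand's anti-involution argument with the idea of twisted Frobenius--Schur indicators, as in Gow~\cite{Gow} and Kawanaka--Matsuyama~\cite{KM}. For Whittaker models over $\cO_r$, see Patel--Singla~\cite{PS}. No result of these papers is assumed in our proofs.

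\section{Basic framework and outline of the proofs}
\label{sec:framework}

Let $r\geq1$ and $G_r=\SL_2(\cO_r)$, and let $G_0$ be the trivial group. Note that $|G_r|=(1-q^{-2})q^{3r}<q^{3r}$. The valuation on $\cO_r$ is denoted by $\val$, with $\val(0)=r$, and the kernel of $G_r\to G_i$ by $K^i$. The group $G_r$ is generated by the matrices
\[
u(x)=\mat1x01,\qquad l(y)=\mat10y1\qquad(x,y\in\cO_r).
\]
Put $U^j=u(\pi^j\cO_r)$ and $U=U^0$. Fix an additive character $\psi$ of $\cO_r$ that is non-trivial on $\pi^{r-1}\cO_r$, and hence on every non-zero ideal. The characters of $U^j$ are the maps $\psi_a\colon u(x)\mapsto\psi(ax)$, where $a\in\cO_r$ is determined modulo $\pi^{r-j}$.

We call $\rho\in\Irr(G_r)$ {\it primitive} if it is non-trivial on $K^{r-1}$, and we write $\Irrp(G_r)$ for the set of such $\rho$. Each non-trivial element of $\Irr(\SL_2(\cO))$ belongs to $\Irrp(G_r)$ for exactly one $r$. Our main object is the set
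\[
W(\rho)=\{a\in\cO_r^\times\mid\psi_a\text{ occurs in }\rho|_U\}.
\]
Clearly $\dim(\rho)\geq|W(\rho)|$.

\begin{lemma}
\label{lem:W}
For $\rho\in\Irrp(G_r)$, the set $W(\rho)$ is non-empty and is stable under multiplication by squares of units.
\end{lemma}

\begin{proof}
The conjugates of $U^{r-1}$ generate $K^{r-1}$. This is clear for $r=1$. For $r\geq2$, the group $K^{r-1}$ is the space of trace zero matrices over $\mathbb F_q$, which is spanned by $\smat0100$ and its conjugates by $\smat0{-1}10$ and $l(1)$. So some $\psi_a$ occurring in $\rho|_U$ is non-trivial on $U^{r-1}$, and this $a$ is a unit. The second assertion holds because $\mathrm{diag}(t,t^{-1})$ conjugates $u(x)$ to $u(t^2x)$.
\end{proof}

\begin{lemma}
\label{lem:roots}
The number $m_j$ of solutions of $x^2=1$ in $\cO_j$ is $q^{\lfloor j/2\rfloor}$ for $0\leq j\leq2\ee$, and is $2q^{\ee}$ for $j>2\ee$.
\end{lemma}

\begin{proof}
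For $x\in\cO$, the elements $x-1$ and $x+1$ differ by $2$. So either their valuations are equal and less than $\ee$, or the smaller of the two is $\ee$. For $j\leq2\ee$, it follows that $\pi^j\mid x^2-1$ if and only if $x\equiv1\pmod{\pi^{\lceil j/2\rceil}}$. For $j>2\ee$ the condition is $x\equiv\pm1\pmod{\pi^{j-\ee}}$, and these two classes are distinct.
\end{proof}

The upper bound in Theorem~\ref{thm:abscissa} will follow from the next pair of estimates.

\begin{thm}
\label{thm:estimates}
There is a constant $C$, depending only on $\cO$, with the following property. For every $r\geq1$, one can attach to each $\rho\in\Irrp(G_r)$ an integer $d(\rho)\in[0,r/2]$ such that
\begin{enumerate}
\item $\displaystyle\sum_{d(\rho)=d}\dim(\rho)^2\leq Cq^{3(r-d/2)}$ for every $d$;
\item $\dim(\rho)\geq C^{-1}q^{r-d(\rho)/2}$ for every $\rho$.
\end{enumerate}
\end{thm}

\begin{proof}[{\bf Proof for $\Char(\cO)\neq2$}]
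Take $d(\rho)=0$ for all $\rho$. Then (1) follows from $|G_r|<q^{3r}$. By Lemmas~\ref{lem:W} and~\ref{lem:roots}, $\dim(\rho)\geq|\cO_r^\times|/m_r\geq q^{r-\ee}/4$, which is (2).
\end{proof}

For $\Char(\cO)=2$, we have $\cO=\mathbb F_q[[\pi]]$, and the squares are the series with no odd powers of $\pi$. Multiplication by squares then lets us prescribe only the even-numbered digits of an element of $W(\rho)$. In Section~\ref{sec:orbits} we define $d(\rho)$ and prove (1). In Section~\ref{sec:growth} we prove (2), by showing that the matrices $l(y)$ let us prescribe all but three of the odd-numbered digits beyond the place $d(\rho)$.

Theorem~\ref{thm:group-algebras} is an immediate consequence of the following formula, since a group algebra determines the character degrees. The proof is in Section~\ref{sec:group-algebra} and is independent of Sections~\ref{sec:orbits} and~\ref{sec:growth}.

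\begin{thm}
\label{thm:degree-sum}
For every $\cO$ and every $r\geq1$,
\[
\sum_{\rho\in\Irr(G_r)}\dim(\rho)=
\begin{cases}
q^{2r}\bigl(1+q^{-1}-q^{-\lfloor r/2\rfloor-1}\bigr)&\text{if }r\leq2\ee,\\
q^{2r}\bigl(1+q^{-1}\bigr)&\text{if }r>2\ee.
\end{cases}
\]
\end{thm}

\section{An invariant of the $\SL_2(\cO_r)$ action on $\widehat K$}
\label{sec:orbits}

In this section $\Char(\cO)=2$. Put $n=\lfloor r/2\rfloor$ and $K=K^{r-n}$. This is an abelian normal subgroup of $G_r$. Its character group $\widehat K$ consists of the maps
\[
\psi_{a,b,c}\colon\mat{1+z}xy{1+z}\longmapsto\psi(ax+bz+cy)\qquad(x,y,z\in\pi^{r-n}\cO_r),
\]
where $a,b,c\in\cO_r$ are determined modulo $\pi^n$. Conjugation by $u(t)$ sends $(x,y,z)$ to $(x+t^2y,\,y,\,z+ty)$, so it acts on $\widehat K$ by
\begin{equation}
\label{eq:action}
(a,b,c)\longmapsto(a,\,b,\,c+bt+at^2).
\end{equation}
The action of $l(t)$ is the same with the roles of $a$ and $c$ exchanged. Both actions fix $b$, and modulo $b$ they add a square to $ac$. The two numbers in the following definition are therefore constant on $G_r$-orbits.

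\begin{definition}
For the character $\psi_{a,b,c}$, let $k=\min\{\val(b),n\}$, and let $d$ be the largest integer in $[0,k]$ such that $ac$ is a square modulo $\pi^d$.
\end{definition}

By Clifford's theorem, the characters of $K$ occurring in $\rho\in\Irr(G_r)$ form one orbit. We denote its invariants by $k(\rho)$ and $d(\rho)$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:estimates}(1)}]
We may assume $d\geq1$. Let $X$ be the set of characters of $K$ that occur in some primitive $\rho$ with $d(\rho)=d$. Each $\psi_{a,b,c}\in X$ is non-trivial on $K^{r-1}$ and has $\pi^d\mid b$, so $a$ or $c$ is a unit. Once this unit is fixed, $ac$ is a square modulo $\pi^d$ for a proportion $q^{-\lfloor d/2\rfloor}$ of the values of the other entry. Hence $|X|\leq2q^{-d-\lfloor d/2\rfloor}|K|$.

The regular representation of $G_r$ contains each $\rho$ exactly $\dim(\rho)$ times, and each character of $K$ exactly $|G_r|/|K|$ times. Therefore
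\[
\sum_{d(\rho)=d}\dim(\rho)^2\leq|X|\,\frac{|G_r|}{|K|}\leq q^2\cdot q^{3(r-d/2)}.\qedhere
\]
\end{proof}

The next lemma gives a convenient choice of $(b,c)$.

\begin{lemma}
\label{lem:normal-form}
Let $\rho\in\Irrp(G_r)$ have invariants $k$ and $d$. Let $a\in W(\rho)$, and let $v\neq0$ be a vector on which $U$ acts by $\psi_a$. Then $v$ has a non-zero component in the $K$-eigenspace of some $\psi_{a,b,c}$ with $\val(b)=k$ and $\val(c)\geq d$. If $d<k$, then $\val(c)=d$ and $d$ is odd.
\end{lemma}

\begin{proof}
Since $U\cap K$ acts on $v$ by $\psi_a$, each non-zero component of $v$ has a character of the form $\psi_{a,b,c}$. As $b$ matters only modulo $\pi^n$, we may take $\val(b)=k$. Since $U$ preserves the line $\mathbb Cv$, the set of these characters is stable under \eqref{eq:action}.

As $a$ is a unit, there is a $t$ with $ac\equiv(at)^2\pmod{\pi^d}$. After applying \eqref{eq:action} with this $t$, we have $\pi^d\mid c$. If $d<k$, then $ac$ is not a square modulo $\pi^{d+1}$. Every element of $\mathbb F_q$ is a square, so this forces $\val(c)=d$ with $d$ odd.
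\end{proof}

\section{Representation growth of $\SL_2(\cO)$}
\label{sec:growth}

\subsection{A lower bound on the dimensions}
In this subsection $\Char(\cO)=2$, and we fix $\rho\in\Irrp(G_r)$ with invariants $k$ and $d$. For $1\leq i\leq r-1$, we say that $W(\rho)$ is {\it full at $i$} if, for each $a\in W(\rho)$, all $q$ classes modulo $\pi^{i+1}$ contained in $a+\pi^i\cO_r$ meet $W(\rho)$. Put $j=r-1-i$. As $U$ is abelian, fullness at $i$ is equivalent to the following condition:
\begin{equation}
\label{eq:full}
\psi_a\chi\text{ occurs in }\rho|_{U^j}\text{ for each }a\in W(\rho)\text{ and each character }\chi\text{ of }U^j/U^{j+1}.
\end{equation}

\begin{proposition}
\label{prop:full}
Let $i$ be odd with $d<i\leq r-1$, and let $j=r-1-i$. If the numbers $k$, $j$ and $(i+d)/2$ are distinct, then $W(\rho)$ is full at $i$.
\end{proposition}

\begin{proof}
Let $a\in W(\rho)$, and take $v$, $b$ and $c$ as in Lemma~\ref{lem:normal-form}. Put
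\[
\mu=\min\Bigl\{k,\ j,\ \frac{i+d}2\Bigr\},\qquad h=i-\mu.
\]
If $\mu=(i+d)/2$, then $d<\mu<k$, so $\val(c)=d$ and $d$ is odd. Thus $h$ is an integer in every case. We have $h\geq1$ because $\mu<i$, and $h\geq i-j$ because $\mu\leq j$. Adding these gives
\begin{equation}
\label{eq:half}
2(j+h)\geq i+j+1=r.
\end{equation}
Let $x=\pi^jx_0$ and $y=\pi^hy_0$ with $x_0,y_0\in\cO_r$. By \eqref{eq:half}, we have $x^2y^2=0$, and the scalar matrix $1+xy$ lies in $K$. Multiplying out, we find
\begin{equation}
\label{eq:identity}
u(x)\,l(y)=\mat{1+xy}xy1=(1+xy)\;l(y)\;u(x+x^2y)\;l(xy^2).
\end{equation}

Again by \eqref{eq:half}, the group $L=l(\pi^{j+2h}\cO_r)$ lies in $K$ and commutes with $U^j$. Let $v'$ be the component of $v$ in the $L$-eigenspace of the character $l(t)\mapsto\psi(ct)$. Then $v'\neq0$ by Lemma~\ref{lem:normal-form}, and $U^j$ still acts on $v'$ by $\psi_a$. The central element $1+xy$ acts on all of $\rho$ by $\psi(bxy)$. Since $l(xy^2)\in L$, applying \eqref{eq:identity} to $v'$ gives
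\begin{equation}
\label{eq:eigenvector}
u(x)\cdot l(y)v'=\psi(ax)\,\psi(bxy+ax^2y+cxy^2)\;l(y)v'.
\end{equation}

We now compare the three terms. Since $j+h=r-1-\mu$, the coefficients $b\pi^{j+h}$, $a\pi^{2j+h}$ and $c\pi^{j+2h}$ of $x_0y_0$, $x_0^2y_0$ and $x_0y_0^2$ are divisible by $\pi$ to the respective powers
\[
r-1+(k-\mu),\qquad r-1+(j-\mu),\qquad r-1+(i+d-2\mu).
\]
By hypothesis, exactly one of these integers equals $r-1$, and the other two are at least $r$. So two of the coefficients vanish. The remaining one has valuation exactly $r-1$, because $\val(b)=k$, $\val(a)=0$, and $\val(c)=d$ when $\mu=(i+d)/2$. Hence
\[
\psi(bxy+ax^2y+cxy^2)=\psi(\pi^{r-1}\gamma M),
\]
where $\gamma$ is a fixed unit and $M$ is a fixed one of the monomials $x_0y_0$, $x_0^2y_0$, $x_0y_0^2$.

Squaring is an automorphism of $\mathbb F_q$, so in each case this is a perfect pairing between the residues of $x_0$ and $y_0$ in $\mathbb F_q$. As $y_0$ varies, it therefore gives every character $\chi$ of $U^j/U^{j+1}$. By \eqref{eq:eigenvector}, the group $U^j$ acts on the non-zero vector $l(y)v'$ by $\psi_a\chi$. This proves \eqref{eq:full}.
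\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:estimates}(2)}]
The set $W(\rho)$ is full at every even $i$, by Lemma~\ref{lem:W} and the identity $(1+\pi^{i/2}t)^2=1+\pi^it^2$. There are $\lceil d/2\rceil$ odd values $i\leq d$. Each of the equations
\[
k=r-1-i,\qquad 2k=i+d,\qquad 2(r-1-i)=i+d
\]
holds for at most one $i$, and Proposition~\ref{prop:full} applies to all other odd $i$. So the non-empty set $W(\rho)$ is full at no fewer than $r-4-\lceil d/2\rceil$ values of $i$. At each of them, its image in $\cO_{i+1}$ is $q$ times as large as its image in $\cO_i$. Hence
\[
\dim(\rho)\geq|W(\rho)|\geq q^{r-4-\lceil d/2\rceil}\geq q^{-5}\cdot q^{r-d/2}.\qedhere
\]
\end{proof}

\subsection{The abscissa of convergence}
Now let $\cO$ be arbitrary again.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:abscissa}}]
Let $s>1$. Write $\dim(\rho)^{-s}=\dim(\rho)^2\dim(\rho)^{-2-s}$ and apply both parts of Theorem~\ref{thm:estimates}. For fixed $r$ and $d\leq r/2$, we obtain
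\[
\sum_{\substack{\rho\in\Irrp(G_r)\\ d(\rho)=d}}\dim(\rho)^{-s}\leq C^{3+s}q^{(1-s)(r-d/2)}\leq C^{3+s}q^{3(1-s)r/4}.
\]
There are at most $r$ values of $d$, so
\[
\zeta_{\SL_2(\cO)}(s)\leq1+C^{3+s}\sum_{r\geq1}r\,q^{3(1-s)r/4}<\infty.
\]

Next let $0<s<1$. The trace maps $G_r$ onto $\cO_r$, so $G_r$ has at least $q^r$ conjugacy classes, and hence at least $q^r$ irreducible representations. Since $|G_r|<q^{3r}$, at most $q^r/4$ of them have dimension greater than $2q^r$. Thus $\zeta_{\SL_2(\cO)}(s)\geq\frac34q^r(2q^r)^{-s}$ for every $r$, and the series diverges.
\end{proof}

\section{Group algebra of $\SL_2(\cO_r)$}
\label{sec:group-algebra}

In this section we prove Theorem~\ref{thm:degree-sum}. Consider the involutive anti-automorphism
\[
\tau\colon\mat xyzw\longmapsto\mat wyzx
\]
of $G_r$, extended linearly to $\mathbb C[G_r]$. We will compute its trace in two ways.

\begin{lemma}
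\label{lem:gelfand}
Let $a\in\cO_r^\times$ and $\varepsilon=q^{-r}\sum_{t\in\cO_r}\psi(-at)u(t)$. Then $\tau$ fixes every element of $\varepsilon\,\mathbb C[G_r]\,\varepsilon$.
\end{lemma}

\begin{proof}
We have $\tau(\varepsilon)=\varepsilon$ and $u(t)\varepsilon=\varepsilon u(t)=\psi(at)\varepsilon$. Let $g=\smat xyzw\in G_r$. If $w-x=tz$ for some $t$, then $\tau$ fixes $u(t)g$, and hence also $\varepsilon g\varepsilon=\psi(-at)\,\varepsilon u(t)g\varepsilon$.

Otherwise $\val(x-w)<\val(z)$, and in particular $x$ is a unit. For every $t$ with $tz=0$, we have $xwt=t$ and $gu(t)=u(x^2t)g$. It follows that
\[
\varepsilon g\varepsilon=\psi\bigl(ax(x-w)t\bigr)\,\varepsilon g\varepsilon.
\]
The elements $ax(x-w)t$ form a non-zero ideal, so $\varepsilon g\varepsilon=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:degree-sum}}]
Let $\rho\in\Irrp(G_r)$ act on $V$, and view $\End(V)$ as a simple summand of $\mathbb C[G_r]$. Choose $a\in W(\rho)$. Then $\varepsilon V\neq0$, so $\varepsilon\End(V)\varepsilon$ contains an idempotent $P$ of rank one. By Lemma~\ref{lem:gelfand}, $\tau(P)=P$, and hence $\tau$ preserves $\End(V)$.

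Take a basis of $V$ in which $P=\mathrm{diag}(1,0,\dots,0)$. By the Skolem--Noether theorem and $\tau^2=1$, we have $\tau(Y)=B^{-1}Y^{\mathsf T}B$ on $\End(V)$ for an invertible $B$ with $B^{\mathsf T}=\pm B$. The relation $BP=PB$ forces $B_{11}\neq0$, so $B$ is symmetric. In a basis that is orthonormal for $B$, the map $\tau$ is transposition. Its trace on $\End(V)$ is therefore $\dim(\rho)$.

The surjection $\mathbb C[G_r]\to\mathbb C[G_{r-1}]$ commutes with $\tau$, and its kernel is the sum of the algebras $\End(V)$ for primitive $\rho$. By induction on $r$, the trace of $\tau$ on $\mathbb C[G_r]$ is $\sum_{\rho\in\Irr(G_r)}\dim(\rho)$.

This trace is also the number of fixed points of $\tau$ in $G_r$, that is, the number of solutions of $x^2-yz=1$ in $\cO_r$. Given $y$ of valuation $j$, there are $q^{r-j}m_j$ values of $x$ with $y\mid x^2-1$, and each allows $q^j$ values of $z$. A proportion $q^{-j}$ of the elements $y$ have valuation at least $j$. Hence
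\[
\sum_{\rho\in\Irr(G_r)}\dim(\rho)=q^r\sum_{y\in\cO_r}m_{\val(y)}=q^{2r}\Bigl(1+\sum_{j=1}^rq^{-j}(m_j-m_{j-1})\Bigr).
\]
By Lemma~\ref{lem:roots}, the $j$-th term of the last sum is $q^{-j/2}-q^{-j/2-1}$ for even $j\leq2\ee$, is $q^{-\ee-1}$ for $j=2\ee+1$, and is zero otherwise. The sum telescopes to the stated formula.
\end{proof}

\section{Examples}
\label{sec:examples}

For $q=2$, Theorem~\ref{thm:degree-sum} gives the following sums of character degrees of $\SL_2(\cO_r)$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
r&1&2&3&4&5&6\\
\hline
\cO=\mathbb Z_2&4&20&96&384&1536&6144\\
\hline
\cO=\mathbb F_2[[t]]&4&20&80&352&1408&5888\\
\hline
\end{array}
\]
The difference of two consecutive entries is the sum of the degrees of the primitive representations. For $r=2,4,6$, it can be compared with the polynomials $\sum_\rho X^{\dim(\rho)}$ listed in Section~11 of the arXiv version of \cite{HS}.

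The values agree except for $\mathbb F_2[t]/(t^6)$, where the listed polynomial gives $4672$ instead of $4480$. That polynomial also counts $172$ representations, whereas the class numbers computed in \cite{Ron} give $292-132=160$. Both discrepancies disappear if its terms $16X^{48}+88X^{24}$ are replaced by $20X^{48}+72X^{24}$. This suggests a slip in that example, on which the theorems of \cite{HS} do not depend.

\end{document}
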